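\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mainthm}{Theorem}
\def\R{\mathbb R}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\H{\mathcal H}
\def\eps{\varepsilon}
\def\conv{\operatorname{conv}}
\def\aff{\operatorname{aff}}
\def\dv{\operatorname{div}}
\begin{document}

\begin{center}
{\Large\textbf{On the classification of polyhedral Almgren minimal cones in high dimensions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}
\medskip

Polyhedral Almgren minimal cones of codimension one have been classified in $\R^3$ by Taylor and in $\R^4$ by Valfells. We classify them in $\R^n$ for all large $n$, under a spacing condition that holds for every Voronoi cone. Apart from cylinders there are exactly $n-1$ of them: the simplex cone of Lawlor and Morgan, the cube cone of Brakke, a prism cone, and $n-4$ new cones. The new cones are minimal in every dimension $n\ge5$. Without the spacing condition, we show that any other polyhedral minimal cone must already differ from the list along a stratum of codimension at most eight.

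The main step is a rigidity property of the polytope dual to the cone. A face of very large codimension has an extension whose new vertices all lie far from it. This determines the face, and so no enumeration of the sporadic low-dimensional candidates is needed.

\setcounter{section}{-1}
\section{Introduction}

Almgren \cite{Al} modelled soap films by closed sets whose measure cannot be lowered by a compactly supported Lipschitz deformation. The blow-up limits of such sets are minimal cones, so a list of minimal cones is a list of the possible singularities of a film.

In $\R^3$ the list consists of the plane, three half-planes meeting at $120^\circ$, and the tetrahedral cone $\T$ \cite{Ta}. In higher dimensions, Lawlor and Morgan \cite{LM} proved that the cone over the $(n-2)$-skeleton of the regular $n$-simplex is minimal. Brakke \cite{Br} did the same for the cube when $n\ge4$. Huang, Liang and Zhang \cite{HLZ} recently showed that the product of two simplex cones is minimal. They single out the classification of minimal cones as a first step in the study of singularities.

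In this paper we address that classification in codimension one. The problem contains the classification of area-minimizing hypercones, so we restrict ourselves to the direct analogue of Taylor's list. A \emph{polyhedral cone} in $\R^n$ will mean a finite union of convex polyhedral cones of dimension $n-1$. It is \emph{essential} if no nonzero translation preserves it. Valfells \cite{Va} proved that the simplex and cube cones are the only essential minimal ones in $\R^4$. We know of no classification for any $n\ge5$.

For a convex polytope $P\subset\R^n$ with vertices $p_i$, put
\[
h_P(x)=\max_i p_i\cdot x,\qquad
C(P)=\{x:\text{this maximum is attained at least twice}\}.
\]
Every polyhedral minimal cone equals $C(P)$ for a polytope $P$ with unit edges, unique up to translation (Proposition \ref{dual}). The following polytopes, and their cones, will be called \emph{standard}:
\begin{itemize}
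\item the regular simplex $\Delta_n$ with unit edges;
\item for $n\ge4$, the bipyramid $B_n$, made of two copies of $\Delta_n$ glued along a facet;
\item for $4\le a\le n$, the polytope
$Q_{n,a}=2^{-1/2}\conv\{\pm e_1,\dots,\pm e_a,e_{a+1},\dots,e_n\}$.
\end{itemize}
Thus $C(\Delta_n)$ is the simplex cone, $C(B_n)$ is the cone over the $(n-2)$-skeleton of a simplicial prism, and $C(Q_{n,n})$ is the cube cone. We begin with the minimality of the standard cones.

\begin{mainthm}[Minimality of the standard cones]\label{A}
The cone $C(Q_{n,a})$ is Almgren minimal whenever $4\le a\le n$. The cone $C(B_n)$ is Almgren minimal whenever $n\ge49$.
\end{mainthm}

To our knowledge the cones with $a<n$ are new. The first is a singularity with nine chambers in $\R^5$, the set where $\max(\pm x_1,\dots,\pm x_4,x_5)$ is attained twice.

Our main result says that in high dimensions there is nothing else. Call a polytope with unit edges, and its cone, \emph{spaced} if any two vertices are at distance at least $1$. All standard cones are spaced. So is every minimal \emph{Voronoi cone}, by which we mean the union of the walls of the Voronoi diagram of finitely many points on a sphere centered at $0$.

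\begin{mainthm}[Classification in high dimensions]\label{B}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$. An essential spaced polyhedral cone in $\R^n$ is Almgren minimal if and only if it is isometric to one of the $n-1$ cones
\[
C(\Delta_n),\qquad C(B_n),\qquad C(Q_{n,a})\quad(4\le a\le n).
\]
The essential minimal Voronoi cones are exactly these, with $C(B_n)$ removed.
\end{mainthm}

In particular such a cone has at most $2n$ chambers, with equality only for the cube cone. We have not computed $n_0$, and we have not been able to remove the spacing condition. Without it we prove the following.

\begin{mainthm}[Reduction to dimension eight]\label{C}
Let $n\ge9$, and let $C(P)\subset\R^n$ be an essential polyhedral minimal cone. If all $8$-dimensional faces of $P$ are standard, then $P$ is standard.
\end{mainthm}

The main difficulty is the number of candidates. Taylor's theorem only forces the $3$-faces of $P$ to be regular tetrahedra. If all facets are simplices, there are just three candidates for $n\ge5$, as shown by Blind \cite{Bl} and, in the soap film setting, by Sullivan \cite{Su}. But cube singularities are allowed along strata of codimension four. With them come the demicubes, the Gosset polytopes in dimensions $6,7,8$, and many polytopes obtained from these by cutting and gluing. It is impractical to list them all and test each for minimality, as one does in $\R^3$ and $\R^4$.

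The key idea is to show that none of the sporadic candidates can be a face of very large codimension. Such a face $G$ lies in many faces of one more dimension. By a packing argument, in one of them all new vertices are at distance at least $1/\sqrt2$ from the affine hull of $G$. At exactly this distance the structure becomes rigid: $G$ is either standard or has the local structure of a demicube. In dimension nine, an explicit competitor excludes the second case.

The paper is organized as follows. Section \ref{s1} relates cones to polytopes and recalls paired calibrations. Section \ref{s2} proves a pointwise estimate and Theorem \ref{A}. Section \ref{s3} treats polytopes with standard facets and proves Theorem \ref{C}. Section \ref{s4} studies faces of large codimension. Section \ref{s5} proves Theorem \ref{B} and describes what remains open.

\section{Preliminaries}\label{s1}

In this section we fix notation, describe the polytope dual to a minimal cone, and give two necessary conditions and one sufficient condition for minimality.

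\subsection{Notation and geometric conventions}

Polytopes are convex. A \emph{ridge} is a face of codimension two. An \emph{extension} of a face $G$ is a face of dimension $\dim G+1$ that contains $G$. We use the following elementary facts; see \cite{Zi} for the first two.

\smallskip
(F1) Projecting the tangent cone of $P$ at a face $G$ along $G$ gives the \emph{transverse cone}. It is pointed and has dimension $\dim P-\dim G$. Its faces correspond to the faces of $P$ containing $G$, and its extreme rays to the extensions of $G$. If $y$ spans an extreme ray, the cone lies in the sum of $\R y$ and the cone generated by the rays adjacent to $y$.

(F2) Any two edges are joined by a chain of edges in which consecutive ones lie in a common $2$-face. If both contain a vertex $v$, the chain can be chosen among the edges at $v$. Any two facets are joined by a chain of facets sharing ridges.

(F3) At a face $\tau$ of codimension three, the transverse cone cuts the unit sphere in a convex polygon, the \emph{polygon of $\tau$}. Its vertices correspond to the ridges through $\tau$, and its angles are the dihedral angles of $P$ there. Its sides correspond to the facets through $\tau$, and their lengths are the dihedral angles of these facets at $\tau$. The perimeter is less than $2\pi$, and each side is strictly shorter than the sum of the others.

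(F4) Vectors that lie in an open half-space and have pairwise nonpositive inner products are linearly independent.

\smallskip
We also use Cauchy's rigidity theorem \cite{Ax}: in dimension at least three, combinatorially equivalent polytopes with congruent corresponding facets are congruent.

\subsection{Minimal sets and polyhedral cones}

\begin{defn}
A closed set $E\subset\R^n$ of locally finite $\H^{n-1}$ measure is \emph{Almgren minimal} if
\[
\H^{n-1}(E\cap B)\le\H^{n-1}(f(E)\cap B)
\]
for every closed ball $B$ and every Lipschitz map $f:\R^n\to\R^n$ with $f(B)\subset B$ that is the identity outside $B$.
\end{defn}

If a cylinder $E\times\R^m$ is minimal, then so is $E$ \cite[Section 8]{Da}. The nonempty minimal polyhedral cones in $\R^2$ are the lines and the set $\Y$ of three rays at $120^\circ$. In $\R^3$ they are the planes, $\Y\times\R$ and $\T$, up to isometry \cite{Ta}.

The \emph{chambers} of $C(P)$ are the open sets $\Omega_i$ where only $p_i$ attains the maximum. Two chambers share a wall $W_{ij}$ exactly when $[p_i,p_j]$ is an edge. For unit edges, $p_j-p_i$ is the unit normal pointing from $\Omega_i$ to $\Omega_j$. For a face $G$, we regard $C(G)$ as a cone in the linear space parallel to $G$.

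\begin{defn}
A polytope is \emph{admissible} if each of its faces of dimension at most three is a regular simplex with unit edges.
\end{defn}

The following correspondence is well known (compare \cite{LM,Su}). We include the proof.

\begin{pro}\label{dual}
Let $C\subset\R^n$ be a polyhedral minimal cone. Then $C=C(P)$ for a polytope $P$ with unit edges, unique up to translation, and $C$ is essential if and only if $\dim P=n$. Moreover $P$ is admissible, and $C(G)$ is minimal for every face $G$ of dimension at least two.
\end{pro}

\begin{proof}
Choose a complete polyhedral fan having $C$ as a subcomplex. Near a relative interior point of a cone of codimension two, $C$ coincides with a cylinder over a planar cone. By scaling, this cylinder is minimal. Hence the planar cone is empty, a line, or $\Y$. In each case the unit normals crossed along a small loop add up to zero.

The complement of the cones of codimension at least three is simply connected. So we can assign a vector $p_\sigma$ to each $n$-dimensional cone $\sigma$ with the following property. The vector jumps by the unit normal in the direction of travel when we cross $C$, and it does not jump across the other cones of codimension one. These vectors are unique up to a common translation.

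The function equal to $p_\sigma\cdot x$ on $\sigma$ is continuous. Along a generic line its slope increases at each jump, so it is convex. It is therefore $h_P$ for $P=\conv\{p_\sigma\}$, and $C=C(P)$. A translation preserves $C$ exactly when it is orthogonal to all edges of $P$.

Near a relative interior point of the normal cone of a face $G$, the set $C$ coincides with a cylinder over $C(G)$. As above, $C(G)$ is minimal. It is also essential. If $\dim G$ is $2$ or $3$, it must be $\Y$ or $\T$, and so $G$ is a simplex.
\end{proof}

\subsection{Two necessary conditions}

\begin{lem}\label{nec}
Let $G$ be a $k$-dimensional polytope with unit edges such that $C(G)$ is minimal.

$1^\circ$ The diameter of $G$ is at most a constant $D_k$.

$2^\circ$ If all vertices of $G$ are at distance $R$ from an interior point of $G$, then $R\le1$.
\end{lem}

\begin{proof}
Let $K\subset\R^k$ be a convex body with $0$ in its interior and outer normal $\nu$. Project $C(G)\cap K$ radially onto $\partial K$ from an interior point of $K$ that is not in $C(G)$. This extends to a Lipschitz map of $K$ into itself, and by the identity outside $K$. Minimality gives $\H^{k-1}(C(G)\cap K)\le\H^{k-1}(\partial K)$. The divergence theorem, applied to the constant field $p_i$ in each $\Omega_i\cap K$, turns this into
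\begin{equation}\label{body}
\int_{\partial K}\nabla h_G\cdot\nu\,d\H^{k-1}\le\H^{k-1}(\partial K).
\end{equation}

$1^\circ$ For the unit ball, \eqref{body} says that the mean of $h_G$ on the sphere is at most $1$. For any two vertices, $h_G\ge h_{[p,p']}$, and the mean of the latter function is a positive constant, depending on $k$, times $|p-p'|$.

$2^\circ$ Move the interior point to $0$ and take $K=\{h_G\le1\}$. On $\partial K\cap\Omega_i$ we have $\nabla h_G=p_i$ and $\nu=p_i/R$. So the integrand in \eqref{body} equals $R$.
\end{proof}

\subsection{The classical paired calibrations}

We use the criterion of \cite{LM,Br} in the following form.

\begin{lem}\label{cal}
Let $P\subset\R^n$ have unit edges, and let $L$ be a linear subspace of codimension at least two. Suppose that to each vertex $p_i$ we attach a bounded vector field $X_i$, locally Lipschitz on $\R^n\setminus L$, such that
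\[
\dv X_i=0\ \text{a.e.},\qquad |X_i-X_j|\le1,\qquad
X_i=p_i\ \text{on }\overline\Omega_i\setminus L.
\]
Then $C(P)$ is Almgren minimal.
\end{lem}

\begin{proof}
Take $f$ and $B$ as in the definition, and put $F=f(C(P))$. For $y\notin F$, the degrees $\deg(f,\Omega_i,y)$ are locally constant and add up to $1$. Put $y$ in $\widetilde\Omega_i$, where $i$ is the first index with nonzero degree. These sets have their boundaries in $F$, so they form a partition of locally finite perimeter. They agree with the $\Omega_i$ outside $B$. Write $\widetilde W_{ij}$ for the interfaces and $\tilde\nu_{ij}$ for their normals from $\widetilde\Omega_i$ to $\widetilde\Omega_j$.

Since $\H^{n-1}(L)=0$, the $X_i$ are divergence free in the sense of distributions. Their mollifications $X_i^\eps$ are divergence free and satisfy $|X_i^\eps-X_j^\eps|\le1$. For a ball $B'$ containing $B$ in its interior, the divergence theorem gives
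\[
\sum_{i<j}\int_{W_{ij}\cap B'}(X_j^\eps-X_i^\eps)\cdot(p_j-p_i)
=\sum_{i<j}\int_{\widetilde W_{ij}\cap B'}(X_j^\eps-X_i^\eps)\cdot\tilde\nu_{ij}
\le\H^{n-1}(F\cap B').
\]
The left side tends to $\H^{n-1}(C(P)\cap B')$ as $\eps\to0$. Now subtract the common part outside $B$.
\end{proof}

For $\Delta_n$ one takes $X_i=p_i$, which is the proof in \cite{LM}. Constant fields fail for the other standard polytopes, because these have opposite vertices at distance greater than $1$.

\section{The pointwise estimate and the minimality of the standard cones}\label{s2}

We follow Brakke's idea \cite{Br} of damping a constant field and restoring zero divergence by a radial term. A single cubic profile will serve for all our cones.

\subsection{The profile and the vector fields}

Define $\phi:[-1,1]\to[\frac25,1]$ by
\[
\phi(s)=1-\frac{(1-s)^2(6+s)}{20}\quad(0\le s\le1),\qquad
\phi(s)+\phi(-s)=\frac75 .
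\]
Then $\phi(0)=\frac7{10}$ and $\phi(1)=1$. The derivative $\phi'$ is even, nonnegative, Lipschitz, decreasing on $[0,1]$, and zero at $\pm1$.

Let $P\subset\R^{m+1}$ contain $0$ in its interior. Suppose that $\pm p$ are vertices and that all other vertices are orthogonal to $p$. Put $\psi=\phi'/m$ and
\begin{equation}\label{field}
X_p(x)=\phi(s)\,p-\psi(s)\,|p|^2\,\frac{x}{h_P(x)},\qquad
s=\frac{p\cdot x}{h_P(x)}\in[-1,1].
\end{equation}

\begin{lem}\label{fieldlem}
The field $X_p$ is bounded and locally Lipschitz away from $0$, and $\dv X_p=0$ almost everywhere. It equals $p$ on the closed chamber of $p$, and $X_p-X_{-p}=\frac75p$.
\end{lem}

\begin{proof}
On the closed chambers of $\pm p$ we have $s=\pm1$, and $X_p$ is constant. Elsewhere $p\cdot\nabla h_P=0$, so the first term of \eqref{field} has divergence $\phi'(s)|p|^2/h_P$. A function $g$ homogeneous of degree $-1$ on $\R^{m+1}$ satisfies $\dv(gx)=mg$. So the second term has the opposite divergence. The last identity follows from the symmetry of $\phi$.
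\end{proof}

\subsection{The pointwise estimate}

\begin{thm}[Pointwise estimate]\label{pt}
Suppose that $m\ge3$ and $A=m$, or that $m\ge48$ and $A=m(m+2)$. Then
\begin{equation}\label{est}
(\phi-s\psi)^2+2\psi+A\psi^2\le1\qquad\text{for all }s\in[-1,1].
\end{equation}
\end{thm}

\begin{proof}
The function $\phi-s\psi-\frac7{10}$ is odd, and it is nonnegative on $[0,1]$ by the concavity of $\phi$ there. Since $\psi$ is even, it suffices to treat $s\ge0$. Put
\[
\theta=1-s,\qquad \lambda=\frac{7-\theta}{20},\qquad
\mu=\frac{14-3\theta}{20},\qquad r=\theta\lambda+\frac{(1-\theta)\mu}{m}.
\]
Then $\phi=1-\theta^2\lambda$, $\psi=\theta\mu/m$ and $\phi-s\psi=1-\theta r$. So the left side of \eqref{est} equals $1+\theta^2J$, where
\[
J=-2\lambda+\frac{2\mu}{m}+r^2+\frac{A\mu^2}{m^2}.
\]

If $A=m$, then $J$ decreases with $m$. For $m=3$,
\[
J=-\frac7{30}+\Bigl(\frac{7+2\theta}{30}\Bigr)^2+\frac{(14-3\theta)^2}{1200}.
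\]
This is convex in $\theta$, and negative at $\theta=0$ and $\theta=1$.

In the other case $A/m^2\le\frac{25}{24}$. The function $-2\lambda+\frac{25}{24}\mu^2$ is convex in $\theta$ and is less than $-0.18$ at both endpoints. Also $2\mu/m<0.03$ and $0\le r\le0.315$. Hence $J<0$ again.
\end{proof}

\subsection{Minimality of the standard cones}

\noindent\textbf{Proof of Theorem \ref{A}.}
\emph{The cones $C(Q_{n,a})$.} Apply \eqref{field} to the cross-polytope $Q_{a,a}\subset\R^a$, with $m=a-1\ge3$. For $e\in\{\pm e_1,\dots,\pm e_a\}$, the field of the vertex $e/\sqrt2$ is $Y_e/\sqrt2$, where
\[
Y_e=\phi(s)e-\psi(s)t,\qquad t=\frac{x}{\max_{i\le a}|x_i|},\qquad s=e\cdot t.
\]
Extend these fields to $\R^n$ independently of the last $n-a$ coordinates. To each remaining vertex $e_j/\sqrt2$ attach the constant field $e_j/\sqrt2$. With $L=\{x_1=\dots=x_a=0\}$, only the inequalities of Lemma \ref{cal} remain to be checked.

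Every coordinate of $t$ lies in $[-1,1]$. So $|Y_e|^2\le(\phi-s\psi)^2+m\psi^2\le1$ by \eqref{est}. This handles all pairs that involve a constant field. For opposite vertices the difference has length $7/(5\sqrt2)<1$.

Finally let $e\perp\tilde e$ and $\tilde s=\tilde e\cdot t$. We may assume that $\delta=\psi(s)-\psi(\tilde s)\ge0$. Then
\begin{align*}
|Y_e-Y_{\tilde e}|^2
&\le(\phi(s)-\delta s)^2+(\phi(\tilde s)+\delta\tilde s)^2+(a-2)\delta^2\\
&\le1+\bigl[(\phi(s)-\delta s)^2+2\delta+m\delta^2\bigr].
\end{align*}
The bracket is convex in $\delta\in[0,\psi(s)]$. It is at most $1$ at $\delta=0$, and also at $\delta=\psi(s)$ by \eqref{est}. Hence $|Y_e-Y_{\tilde e}|^2\le2$, as required.

\smallskip
\emph{The cone $C(B_n)$.} Put $m=n-1\ge48$. The vertices of $B_n$ are those of a centered regular simplex $q_1,\dots,q_n\in\R^{m}\times\{0\}$, together with $\pm p=\pm be_n$. Here
\[
\rho^2:=|q_i|^2=\frac{m}{2n},\qquad b^2=\frac{m+2}{2n},\qquad \rho^2+b^2=1.
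\]
Attach the constant field $q_i$ to $q_i$, and the fields \eqref{field} to $\pm p$. Since $n\ge49$, we have $|X_p-X_{-p}|=\frac75b\le1$.

Write $x/h_{B_n}(x)=(y,s/b)$. Then $q_j\cdot y\le1$ for all $j$. So $y$ lies in the simplex with vertices $-mq_j/\rho^2$, and $|y|\le m/\rho$. Therefore
\begin{align*}
|X_p-q_i|^2&=b^2(\phi-s\psi)^2+|q_i+b^2\psi y|^2\\
&\le\rho^2+b^2\bigl[(\phi-s\psi)^2+2\psi+m(m+2)\psi^2\bigr]\le1
\end{align*}
by \eqref{est}. The same holds for $X_{-p}$, and Lemma \ref{cal} applies with $L=\{0\}$.\qed

\section{Polytopes with standard facets}\label{s3}

We now turn to the classification. This section does not use the spacing condition. Throughout it, $k\ge8$, and $P$ is a $(k+1)$-dimensional polytope all of whose facets are standard.

\subsection{The polygons in codimension three}

Put
\[
\alpha=\arccos\frac1k,\qquad\beta=\arccos\frac1{\sqrt k},\qquad\text{so that }\beta<\alpha<2\beta.
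\]
The dihedral angles of $\Delta_k$ equal $\alpha$. Those of $B_k$ equal $\alpha$ or $2\alpha$, and both values occur. The polytope $Q_{k,a}$ has two kinds of facets:
\begin{itemize}
\item $2^a$ simplices, one for each choice of signs, with outer normals $k^{-1/2}(\pm1,\dots,\pm1,1,\dots,1)$;
\item for $j>a$, the copies of $Q_{k-1,a}$ in the hyperplanes $\{x_j=0\}$.
\end{itemize}
The angle between adjacent facets of the first kind is $2\beta$. The angle between facets of different kinds is $\beta$. Two facets of the second kind meet in a face that is not a simplex.

For $k=8$ we have $\cos4\beta=\frac18=\cos\alpha$, that is, $4\beta+\alpha=2\pi$. Both angles increase with $k$, so
\begin{equation}\label{eight}
4\beta+\alpha\ge2\pi .
\end{equation}

Let $\tau$ be a face of $P$ of codimension three that is a simplex. The sides of its polygon have lengths $\alpha$, $2\alpha$, $2\beta$ or $\beta$. The sides of length $\beta$ come in adjacent pairs, one pair for each ridge through $\tau$ that is not a simplex. So the perimeter has the form $i\alpha+2j\beta$, and (F3) and \eqref{eight} give
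\begin{equation}\label{units}
i+2j\le4 .
\end{equation}

\begin{lem}\label{poly}
No facet of $P$ is a bipyramid. If the polygon of $\tau$ has a side of length $2\beta$, then it is a triangle whose other two sides come from simplex facets.
\end{lem}

\begin{proof}
A bipyramid facet would give a polygon with a side of length $2\alpha$. By \eqref{units} the other sides would add up to at most $2\alpha$, contrary to (F3). If one side has length $2\beta$, the others add up to more than $2\beta$. By \eqref{units} they are two sides of length $\alpha$.
\end{proof}

\subsection{The inductive step}

\begin{pro}\label{step}
The polytope $P$ is standard.
\end{pro}

\begin{proof}
We write $\sigma+w$ for $\conv(\sigma\cup\{w\})$.

\emph{Case 1: some facet $F$ is a copy of $Q_{k,a}$.} Take coordinates in which $F=Q_{k,a}\times\{0\}$ and $P\subset\{x_{k+1}\ge0\}$. Let $\sigma,\sigma'$ be adjacent simplex facets of $F$, and let $\tau=\sigma\cap\sigma'$. By Lemma \ref{poly}, the facets of $P$ across $\sigma$ and $\sigma'$ are simplices that share a ridge through $\tau$. So they have the same vertex $w$ outside $F$.

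The simplex facets of $F$ are connected by sign changes, so one vertex $w$ serves for all of them. It is at distance $1$ from every vertex of $F$, and hence $w=e_{k+1}/\sqrt2$. In particular $w$ is orthogonal to all vertices of $F$. Thus $P$ contains $Q=F+w=Q_{k+1,a}$, and $F$ and all simplex facets of $Q$ are facets of $P$.

Now let $a<j\le k$, and put $N=F\cap\{x_j=0\}$. The other facet of $P$ through $N$ is a copy $F'=N+w'$ of $Q_{k,a}$. We claim that $w'=w$. Let $\tau$ be a simplex facet of $N$. Three consecutive sides of its polygon come from $F'$, $F$ and the simplex $\tau+e_j/\sqrt2+w$. Their lengths are $\beta,\beta,\alpha$.

If the polygon is a triangle, then $\tau+w'=\tau+w$, and the claim holds. Otherwise, by \eqref{units}, there is exactly one more side. It comes from the facet across $\tau+w'$. By the first part of the proof applied to $F'$, this facet is $\tau+w'+w''$, where $w''$ is orthogonal to all vertices of $F'$. The two simplex facets share a ridge through $\tau$, so $w''=w$. Then $F'\subset\{x_{k+1}=0\}$, which is absurd.

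So every facet of $Q$ is a facet of $P$, and $P=Q$.

\smallskip
\emph{Case 2: all facets are simplices.} This case is known \cite{Bl,Su}, and the proof is short. By \eqref{units}, each polygon is a triangle or a rhombus with sides $\alpha$. Fix a facet, let $\delta_0,\dots,\delta_k$ be the dihedral angles of $P$ at its ridges, and put $t_i=\cot(\delta_i/2)$.

Any two of the $\delta_i$ are adjacent angles of a polygon. For a triangle, $t_i=t_j=\kappa:=\sqrt{(k+2)/k}$. For a rhombus, $t_it_j=\cos\alpha=1/k$. Hence one of the following holds:
\begin{itemize}
\item all $t_i$ equal $\kappa$;
\item one $t_i$ equals $1/(k\kappa)$, and the others equal $\kappa$;
\item all $t_i$ equal $1/\sqrt k$.
\end{itemize}
These are the angles around a facet of $\Delta_{k+1}$, $B_{k+1}$ and $Q_{k+1,k+1}$ respectively.

The angles around one facet determine the positions of the adjacent facets. They also determine the polygons at its faces, and hence all the angles around the adjacent facets. By (F2), $P$ coincides with the corresponding model.
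\end{proof}

\noindent\textbf{Proof of Theorem \ref{C}.} Apply Proposition \ref{step} successively to the faces of $P$ of dimension $9,10,\dots,n$.\qed

\section{Faces of large codimension}\label{s4}

\begin{defn}
An extension $H$ of a face $G$ is \emph{high} if every vertex of $H$ outside $G$ is at distance at least $1/\sqrt2$ from $\aff G$.
\end{defn}

We first show that high extensions exist in large codimension. Then we determine the faces that can have one.

\subsection{Existence of a high extension}

\begin{lem}\label{high}
There is an integer $n_1\ge10$ with the following property. If $P$ is spaced, $C(P)$ is minimal and $\dim P\ge n_1$, then every $9$-dimensional face of $P$ has a high extension.
\end{lem}

\begin{proof}
By Proposition \ref{dual} and Lemma \ref{nec}, a $10$-dimensional face of such a polytope is admissible and has diameter at most $D_{10}$. Being spaced, it has a bounded number of vertices. So only finitely many combinatorial types occur. By Cauchy's theorem, applied to faces of increasing dimension, each type has at most one admissible realization up to congruence.

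The distance from a vertex of such a face to the affine hull of one of its facets therefore takes only finitely many values. Choose an absolute constant $\eps\in(0,\frac12)$ such that the square of none of these values lies in $(\frac12-\eps,\frac12)$.

Let $n=\dim P$, and let $G$ be a $9$-face with no high extension. By (F1), $G$ has at least $n-9$ extensions. In each of them choose a vertex $w_i\notin G$ of the form
\[
w_i=\bar w_i+z_i,\qquad \bar w_i\in\aff G,\quad z_i\perp G,\quad |z_i|^2\le\tfrac12-\eps .
\]
The $w_i$ are distinct, since two extensions meet only in $G$. The points $\bar w_i$ lie in a $9$-dimensional ball of radius $D_{10}$. Cover this ball by $M$ sets of diameter at most $\sqrt\eps$, where $M$ is an absolute constant.

Suppose that $l\ge1$ of the $\bar w_i$ lie in the same set. For two of them, spacing gives $|z_i-z_j|^2\ge1-\eps$, and so $2z_i\cdot z_j\le-\eps$. Summing over these $l$ indices,
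\[
0\le\Bigl|\sum z_i\Bigr|^2\le\frac l2-\frac{l(l-1)\eps}{2}.
\]
Thus $l\le1+1/\eps$, and $n-9\le M(1+1/\eps)$.
\end{proof}

\subsection{Rigidity of a face with a high extension}

\begin{thm}\label{rigid}
Let $H$ be a spaced admissible polytope that is a high extension of its facet $G$, and let $g=\dim G\ge4$. Then one of the following holds.

$1^\circ$ $G$ is congruent to $\Delta_g$ or to some $Q_{g,a}$ with $a\ge4$.

$2^\circ$ All vertices of $G$ are at distance $\sqrt{g/8}$ from an interior point of $G$.
\end{thm}

The second case occurs for the demicube, the convex hull of the vertices of a cube that have an even number of nonzero coordinates.

Identify $\aff G$ with $\R^g\times\{0\}$. Write the other vertices of $H$ as $w=(\bar w,t_w)$, with $t_w\ge1/\sqrt2$. Such a vertex is an \emph{apex} of a face of $G$ if it is at distance $1$ from all vertices of that face. Below, triangles and tetrahedra are always faces.

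\begin{lem}\label{apex}
Every triangle of $G$ has exactly one apex. An edge $[v,v']$ of $G$ has at most two. If it has two, say $w$ and $w'$, then
\begin{equation}\label{two}
t_w=t_{w'}=\tfrac1{\sqrt2},\qquad \bar w+\bar w'=v+v',\qquad |\bar w-\bar w'|=1 .
\end{equation}
\end{lem}

\begin{proof}
By (F1), a triangle of $G$ lies in a tetrahedron of $H$ that is not contained in $G$. So it has an apex.

Consider a unit regular simplex in $G$ with $l$ vertices and centroid $c$. An apex $w$ satisfies $|w-(c,0)|^2=\frac{l+1}{2l}$. Hence
\[
\bigl|w-(c,\tfrac1{\sqrt2})\bigr|^2=\frac{l+1}{2l}-\sqrt2\,t_w+\frac12\le\frac1{2l},
\]
with equality only if $t_w=1/\sqrt2$. So all apexes lie in a ball of diameter $\sqrt{2/l}$. By spacing, there is at most one when $l=3$. When $l=2$, two apexes must be antipodal points of this ball.
\end{proof}

Call an edge of $G$ \emph{double} if the triangles of $G$ through it do not all have the same apex. A double edge has exactly two apexes.

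\begin{lem}\label{prism}
Let $e=[v,v']$ be a double edge with apexes $w,w'$, and put $f_1=\bar w-v$ and $f_2=\bar w'-v$. There is a set $U=\{f_3,\dots,f_g\}$ with the following properties.

$1^\circ$ The vectors $f_1,\dots,f_g$ are pairwise orthogonal and have length $1/\sqrt2$. Also $v'=v+f_1+f_2$.

$2^\circ$ The third vertices of the triangles of $G$ through $e$ are the points $\bar w+u$ (with apex $w$) and $\bar w'+u$ (with apex $w'$), for $u\in U$.

$3^\circ$ For distinct $u,u'\in U$, the edge $e$ spans a tetrahedron with each of the pairs $\{\bar w+u,\bar w+u'\}$, $\{\bar w'+u,\bar w'+u'\}$ and $\{\bar w+u,\bar w'+u\}$.
\end{lem}

\begin{proof}
Let $o$ be the midpoint of $e$, and put $\xi=\bar w-o=o-\bar w'$. Then $\xi\perp e$ and $|\xi|=\frac12$.

Let $x$ be the third vertex of a triangle through $e$ with apex $w$. Then $x-o\perp e$, $|x-o|^2=\frac34$ and $|x-\bar w|^2=\frac12$. It follows that $x-o=\xi+u$, where $u$ is orthogonal to $\xi$ and to $e$, and $|u|^2=\frac12$. For apex $w'$ we get $x-o=-\xi+u$ in the same way. Let $U^+$ and $U^-$ be the two sets of vectors $u$ so obtained. Both are nonempty.

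The vectors $\pm\xi+u$, $u\in U^\pm$, span the extreme rays of the transverse cone $\mathcal T$ of $G$ at $e$. Any two of them are at distance at least $1$. Adjacent ones come from a tetrahedron, so they are at distance exactly $1$. Therefore:
\begin{itemize}
\item two generators of the same sign satisfy $u\cdot u'\le0$, with equality if they are adjacent;
\item two adjacent generators of opposite signs satisfy $u=u'$.
\end{itemize}

We claim that $U^+=U^-$. Suppose that $u\in U^+\setminus U^-$, and put $y=\xi+u$. Every generator adjacent to $y$ has the form $\xi+u'$ with $u'\perp u$. The linear form
\[
\ell(z)=z\cdot(2\xi-u)
\]
vanishes at $y$ and equals $\frac12$ at these generators. By (F1), $\ell\ge0$ on $\mathcal T$. For $u''\in U^-$, however, $\ell(-\xi+u'')=-\frac12-u\cdot u''$. This is negative unless $u''=-u$. In that case both $y$ and $-y$ would lie in the pointed cone $\mathcal T$. So $U^+\subset U^-$, and the claim follows by symmetry.

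Write $U=U^\pm$. Each $u\in U$ is the average of two generators. So $U$ lies in $\mathcal T\setminus\{0\}$, and hence in an open half-space. By (F4), $U$ is linearly independent. Since $\dim\mathcal T=g-1$, it has $g-2$ elements, and $\mathcal T$ is the cone over the simplicial prism $[-\xi,\xi]+\conv U$.

The edges of this prism give $3^\circ$, and they show that the elements of $U$ are pairwise orthogonal. The remaining assertions follow from \eqref{two}.
\end{proof}

We call $\{f_1,\dots,f_g\}$ the \emph{frame} of $e$ at $v$. The point
\[
c(e)=v+\frac12\sum_{i=1}^gf_i=\frac{v+v'}2+\frac12\sum_{u\in U}u
\]
does not depend on the choice of endpoint.

\begin{lem}\label{prop}
Let $e$ be a double edge, and let $e'$ be another edge of a triangle of $G$ through $e$. Then $e'$ is double and has the same frame as $e$ at their common vertex. In particular $c(e')=c(e)$.
\end{lem}

\begin{proof}
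Use the notation of Lemma \ref{prism}. By symmetry we may assume that $e'=[v,x]$, with $x=\bar w+f_3$ and $w$ the apex of the triangle.

By $3^\circ$ of that lemma, $e'$ spans a triangle with $\bar w'+f_3$. This point is at distance $\sqrt2$ from $w$, so $w$ is not the apex of that triangle. Hence $e'$ is double. By \eqref{two}, its second apex projects to $v+x-\bar w=v+f_3$. So the frame of $e'$ at $v$ contains $f_1$ and $f_3$.

The edge $e'$ also spans triangles with $v'=\bar w+f_2$ and, by $3^\circ$, with $\bar w+f_l$ for $l\ge4$. All these triangles have apex $w$. By $2^\circ$ applied to $e'$, its frame contains $f_2,f_4,\dots,f_g$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{rigid}.}
Suppose first that some edge is double. By Lemma \ref{prop} and (F2), all edges are double and have the same point $c=c(e)$. Moreover, all edges at a given vertex $v$ have the same frame $\{f_i\}$ there. So each edge vector at $v$ has the form $f_i+f_j$. By Lemma \ref{prism} $2^\circ$, applied twice, every pair $i<j$ occurs. Thus
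\[
c-v=\frac12\sum_if_i=\frac1{2(g-1)}\sum_{i<j}(f_i+f_j)
\]
has length $\sqrt{g/8}$ and lies in the interior of the tangent cone of $G$ at $v$. This holds for every vertex, so $c$ is an interior point of $G$. We are in case $2^\circ$.

Suppose now that no edge is double. By (F2), all triangles have the same apex $w$. So all vertices of $G$ are at the same distance from $\bar w$, and this distance is at most $1/\sqrt2$. Hence some point of $\R^{g+1}$ is at distance exactly $1/\sqrt2$ from all of them. Take it as the origin. Distinct vertices then have nonpositive inner product, by spacing, and vertices joined by an edge are orthogonal.

Let $p,p'$ be vertices not joined by an edge. Some point $z$ of the segment $[p,p']$ is a convex combination of the other vertices. Multiplying the two expressions for $z$ gives $|z|^2\le0$, so $p'=-p$.

Therefore any two vertices are orthogonal or opposite. Let $a$ be the number of opposite pairs. If $a=0$, then $G=\Delta_g$. Otherwise $G$ is an iterated pyramid over the cross-polytope spanned by these pairs. That cross-polytope is a face, so admissibility forces $a\ge4$, and $G=Q_{g,a}$.\qed

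\section{Classification of spaced minimal cones}\label{s5}

\subsection{Proof of the classification}

\noindent\textbf{Proof of Theorem \ref{B}.}
Let $n\ge n_0=\max(49,n_1)$. The standard cones are essential and spaced. They are minimal by Theorem \ref{A} and \cite{LM}. They have $n+1$, $n+2$ and $n+a$ chambers respectively, so no two are isometric.

Conversely, let $C(P)\subset\R^n$ be essential, spaced and minimal. By Proposition \ref{dual}, $P$ is admissible and $\dim P=n$. Let $G$ be a $9$-dimensional face. It has a high extension by Lemma \ref{high}, so Theorem \ref{rigid} applies. Its case $2^\circ$ would contradict Lemma \ref{nec} $2^\circ$, because $C(G)$ is minimal and $\sqrt{9/8}>1$. Hence all $9$-dimensional faces of $P$ are standard. By Proposition \ref{step} and induction on the dimension of the faces, $P$ is standard.

Finally, a Voronoi cone has the form $C(P')$, where the vertices of $P'$ lie on a sphere centered at $0$. Suppose it is minimal, and let $P$ be given by Proposition \ref{dual}. The two polytopes have the same normal fan, and their $2$-faces are triangles. By (F2) they are homothetic. So we may assume that the vertices of $P$ also lie on a sphere centered at $0$.

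Let $p,p'$ be a closest pair of vertices of $P$. For any other vertex $q$,
\[
(p+p')\cdot q\le2\,p\cdot p'<(p+p')\cdot p=(p+p')\cdot p'.
\]
So $[p,p']$ is an edge, and $P$ is spaced. Among the standard polytopes, $\Delta_n$ and $Q_{n,a}$ are inscribed in a sphere, while $B_n$ is not.\qed

\subsection{The difficulty with cones that are not spaced}

We do not know any polyhedral minimal cone that is not spaced. Admissible polytopes that are not spaced do exist. One is the bipyramid with unit edges over the icosahedron, whose cone is not minimal by \cite{Va}.

The main use of spacing is in Lemma \ref{high}. Without it, many vertices belonging to different extensions of a face could be close to each other, and the packing argument would give nothing. For such cones we only have Theorem \ref{C}: if $n\ge9$, the polytope must have a nonstandard face of dimension eight.

Theorem \ref{B} also leaves the intermediate dimensions open. Its list is not valid in $\R^4$, where the prism cone is not minimal \cite{Va}. We have not decided the minimality of $C(B_n)$ for $5\le n\le48$, of the demicube cones in dimensions $5$ to $8$, or of the Gosset cones. What the proof shows is that any nonstandard spaced minimal cone can occur as a tangent cone of a spaced minimal cone only along strata of bounded dimension.

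\begin{thebibliography}{HLZ}
\bibitem[Al]{Al} F. J. Almgren, \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints}, Mem. Amer. Math. Soc. 4 (1976), no. 165.
\bibitem[Ax]{Ax} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.
\bibitem[Bl]{Bl} R. Blind, Konvexe Polytope mit kongruenten regul\"aren $(n-1)$-Seiten im $\R^n$ ($n\ge4$), Comment. Math. Helv. 54 (1979).
\bibitem[Br]{Br} K. A. Brakke, Minimal cones on hypercubes, J. Geom. Anal. 1 (1991), 329--338.
\bibitem[Da]{Da} G. David, H\"older regularity of two-dimensional almost-minimal sets in $\R^n$, Ann. Fac. Sci. Toulouse Math. 18 (2009), 65--246.
\bibitem[HLZ]{HLZ} S. Huang, X. Liang and Z. Zhang, On the Almgren minimality of products of simplex-skeleton cones, arXiv:2610.27845.
\bibitem[LM]{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, Pacific J. Math. 166 (1994), 55--83.
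\bibitem[Su]{Su} J. M. Sullivan, Convex deltatopes in all dimensions, and polyhedral soap films, preprint, 1994.
\bibitem[Ta]{Ta} J. E. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, Ann. of Math. 103 (1976), 489--539.
\bibitem[Va]{Va} \'A. Valfells, Minimal piecewise linear cones in $\R^4$, Math. Scand., doi:10.7146/math.scand.a-140336; arXiv:2208.13718.
\bibitem[Zi]{Zi} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.
\end{thebibliography}

\end{document}
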